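\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{A One-Step Proof of the Chaos Game Theorem for a General Iterated
Function System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnsley and Vince proved that the chaos game almost surely yields the
attractor of an iterated function system, assuming only that the maps are
continuous and that their conditional probabilities are bounded away from
zero. We give a short, self-contained proof. An inequality concerning a single
step of the game shows that each map almost surely sends the limit set of the
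orbit into itself. The theorem then follows from the definition of an
attractor.
\end{abstract}

\section{Introduction}

The chaos game draws an attractor $A$ of an iterated function system (IFS)
$\mathcal{F}$ by following one point as randomly chosen maps are applied to
it. Barnsley and Vince \cite[Theorem 3]{BV} showed that its success depends
neither on contractivity nor on independence. If the maps are continuous, the
space is proper, and each map always has conditional probability at least
$p>0$, then the tails of a random orbit that starts in the basin of $A$
converge to $A$ with probability one. This paper gives a simpler proof of
their result, stated below as Theorem~\ref{chaosthm}.

The simplest earlier proof that we know is due to Barnsley, Le\'{s}niak and
Rypka \cite{BLR}, who also extended the theorem to topological spaces.
Barrientos, Ghane, Malicet and Sarizadeh \cite{BGMS} adapted it to
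quasi-attractors. Like the original, it rests on a uniform estimate. One first
confines the orbit to a compact subset of the basin. Continuity of the
set-valued iterates $\mathcal{F}^{m}$ and a finite subcover then give an
integer $M$ such that every point of that subset can be steered to a given
target in at most $M$ steps. Finally, time is cut into blocks of length $M$,
each block succeeds with conditional probability at least $p^{M}$, and these
bounds are combined to show that some block succeeds.

The present proof dispenses with all of these steps. It shows instead that the
set $L$ of cluster points of a random orbit almost surely satisfies
$\mathcal{F}(L)\subset L$. This statement involves only one application of one
map, so it follows directly from the hypothesis on the probabilities, with no
compactness and no mention of an attractor. The iteration is done afterwards
and is deterministic: $L$ contains a point $a$ of $A$, hence every set
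$\mathcal{F}^{m}(\{a\})$, hence the limit $A$ of these sets.

The ingredients have precedents. Barnsley and Le\'{s}niak \cite{BL} studied
the same set $L$ and proved the opposite inclusion $L\subset\mathcal{F}(L)$
for every orbit in the basin. They obtained $L=A$ when the attractor is
strongly fibred and the sequence of maps is disjunctive, that is, contains
every finite word. Le\'{s}niak \cite{L} proved that $L$ is invariant for
bounded, disjunctively driven orbits of certain nonexpansive systems.
Disjunctiveness alone cannot give the general theorem, as is shown in
\cite{BGMS}. The fact that an attractor is a minimal closed forward invariant
set also appears in \cite{BGMS}, and the set of cluster points is central to
the theory of locally contractive i.i.d.\ iterations \cite{PW}. Our
probabilistic step is an instance of a classical principle, contained in
L\'{e}vy's conditional Borel--Cantelli lemma (see \cite{Chen}): an event that
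has infinitely many chances to happen, each at least $p$, almost surely
happens. We prove the instance that is needed. The contribution here is the
route to the general theorem through one-step invariance of $L$, and none of
the results just cited is used.

Section~\ref{general} recalls the definitions. Section~\ref{chaos} contains
the whole proof. Section~\ref{examples} gives two examples that show the roles
of compactness and continuity.

\section{\label{general}Iterated function systems and attractors}

Let $(\mathbb{X},d)$ be a separable metric space, so that its topology has a
countable base. This includes the setting of \cite{BV}, where $\mathbb{X}$ is
\textit{proper}, meaning that closed balls are compact: such a space is a
countable union of compact sets, and so is separable.

For nonempty $B,C\subset\mathbb{X}$, write $d(x,C)=\inf_{c\in C}d(x,c)$ and
let
\[
d_{\mathbb{H}}(B,C)=\max\Big\{\sup_{b\in B}d(b,C),\ \sup_{c\in C}d(c,B)\Big\}
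\]
be the Hausdorff distance. It does not change when a set is replaced by its
closure. All limits of sets refer to this distance.

\begin{definition}
An \textbf{iterated function system}
$\mathcal{F}=(\mathbb{X};f_{1},\dots,f_{N})$ consists of finitely many
continuous maps $f_{n}:\mathbb{X}\rightarrow\mathbb{X}$. It acts on subsets of
$\mathbb{X}$ by $\mathcal{F}(B)=f_{1}(B)\cup\dots\cup f_{N}(B)$, and
$\mathcal{F}^{k}$ is the $k$th iterate of this action.
\end{definition}

\begin{definition}
\label{attractdef}An \textbf{attractor} of $\mathcal{F}$ is a nonempty compact
set $A=\mathcal{F}(A)$ having an open neighborhood $U$ such that
$\mathcal{F}^{k}(B)\rightarrow A$ for every nonempty compact $B\subset U$. The
largest such $U$ is the \textbf{basin of attraction} of $A$.
\end{definition}

\section{\label{chaos}The chaos game theorem}

\begin{definition}
Fix $p\in(0,1/N]$. A \textbf{random orbit} of $x_{0}\in\mathbb{X}$ is a
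sequence $x_{k+1}=f_{\sigma_{k+1}}(x_{k})$, $k\geq0$, where the random indices
$\sigma_{1},\sigma_{2},\ldots\in\{1,\dots,N\}$ satisfy
\begin{equation}
\label{prob}
P(\sigma_{k+1}=n\,|\,x_{0},\sigma_{1},\dots,\sigma_{k})\geq p
\qquad\text{for all }k\text{ and }n.
\end{equation}
Its \textbf{limit set} is the closed, possibly empty, set
$L=\bigcap_{K\geq0}\overline{\{x_{k}\}_{k=K}^{\infty}}$.
\end{definition}

Thus $y\in L$ exactly when each neighborhood of $y$ contains $x_{k}$ for
infinitely many $k$.

\begin{lemma}
\label{invariance}The limit set of a random orbit satisfies
$\mathcal{F}(L)\subset L$ with probability one.
\end{lemma}

\proof
Fix a set $V$ from a countable base of $\mathbb{X}$, an index $n$, and a time
$K$. For $k\geq K$ consider the event
\[
E_{k}=\{\,x_{K},\dots,x_{k}\notin V\ \text{ and }\ f_{n}(x_{k})\in V\,\}.
\]
If $E_{k}$ occurs and $\sigma_{k+1}=n$, then $k+1$ is the first time after $K$
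at which the orbit is in $V$. The events $E_{k}\cap\{\sigma_{k+1}=n\}$,
$k\geq K$, are therefore pairwise disjoint. Since $E_{k}$ is determined by
$x_{0},\sigma_{1},\dots,\sigma_{k}$, condition (\ref{prob}) gives
\[
p\sum_{k\geq K}P(E_{k})\ \leq\ \sum_{k\geq K}
P\big(E_{k}\cap\{\sigma_{k+1}=n\}\big)\ \leq\ 1.
\]
So the number of $E_{k}$ that occur has expectation at most $1/p$, and is
almost surely finite. There are only countably many triples $(V,n,K)$, so with
probability one this number is finite for all of them.

Take such an outcome, and suppose that $y\in L$ but $f_{n}(y)\notin L$. Then
there are a basic open set $V\ni f_{n}(y)$ and a time $K$ such that
$x_{k}\notin V$ for all $k\geq K$. By continuity $f_{n}^{-1}(V)$ is a
neighborhood of $y$, so it contains $x_{k}$ for infinitely many $k\geq K$. For
each of these $k$ the event $E_{k}$ occurs, a contradiction.
\qed

\begin{theorem}
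\label{chaosthm}Let $\mathcal{F}$ be an IFS on a separable metric space, for
instance a proper one, with attractor $A$ and basin of attraction $U$. Every
random orbit of a point $x_{0}\in U$ satisfies, with probability one,
\[
\lim_{K\rightarrow\infty}\{x_{k}\}_{k=K}^{\infty}=A
\]
in the Hausdorff distance.
\end{theorem}

\proof
Since $x_{k}\in\mathcal{F}^{k}(\{x_{0}\})$ and
$\mathcal{F}^{k}(\{x_{0}\})\rightarrow A$, we have $d(x_{k},A)\rightarrow0$.
As $A$ is compact, some subsequence of the orbit converges to a point
$a\in A$, and then $a\in L$.

By Lemma~\ref{invariance}, almost surely $\mathcal{F}(L)\subset L$, and hence
$\mathcal{F}^{m}(\{a\})\subset L$ for all $m$. These sets converge to $A$,
because $a\in A\subset U$. Since $L$ is closed, $A\subset L$. Every point of
$A$ is thus at distance zero from every tail of the orbit, and so
\[
d_{\mathbb{H}}\big(A,\{x_{k}\}_{k=K}^{\infty}\big)
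=\sup_{k\geq K}d(x_{k},A)\longrightarrow0
\qquad\text{as }K\rightarrow\infty.
\]
\qed

\medskip

The proof is complete, and we add three remarks. First,
$d(x_{k},A)\rightarrow0$ also gives $L\subset A$, so $L=A$ almost surely. The
closure of the $K$th tail is then the compact set
$A\cup\{x_{k}\}_{k=K}^{\infty}$, and the theorem may equally be read as
convergence in the space of nonempty compact sets.

Second, for a fixed starting point, separability can be dropped. It is used
only in Lemma~\ref{invariance}, where $\mathbb{X}$ may be replaced by the
closure of the countable set $\bigcup_{k\geq0}\mathcal{F}^{k}(\{x_{0}\})$,
which each $f_{n}$ maps into itself.

Third, the lemma treats one map at a time. Both proofs therefore apply to
countably many continuous maps, with a separate bound $p_{n}>0$ in place of
$p$ for each $f_{n}$.

\section{\label{examples}Examples}

\begin{example}
Lemma~\ref{invariance} describes the chaos game even when there is no
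attractor and no uniform bound on the number of steps needed to reach a
target.
\end{example}

Let $\mathbb{X}=\mathbb{R}$, $f_{1}(x)=x+1$ and $f_{2}(x)=x-\sqrt{2}$. The
numbers $i-j\sqrt{2}$ with integers $i,j\geq0$ are dense in $\mathbb{R}$, so
the only closed sets that both maps send into themselves are $\emptyset$ and
$\mathbb{R}$. By the lemma, under any selection rule satisfying (\ref{prob}),
almost surely either $|x_{k}|\rightarrow\infty$ or every tail of the orbit is
dense in the line.

\begin{example}
Continuity enters the proof of Theorem~\ref{chaosthm} only at the end of
Lemma~\ref{invariance}. The lemma and the theorem can both fail if one map is
discontinuous at one point.
\end{example}

Let $\mathbb{X}=\{0\}\cup\{1/j:j=1,2,\dots\}$, a compact subset of
$\mathbb{R}$, and put
\begin{align*}
f_{1}(1/j)&=1/(j+1)\quad(j\geq1), & f_{1}(0)&=0,\\
f_{2}(1/j)&=1/(j-1)\quad(j\geq2), & f_{2}(0)&=f_{2}(1)=1.
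\end{align*}
The only discontinuity is that of $f_{2}$ at $0$. We have
$\mathcal{F}(\mathbb{X})=\mathbb{X}$, each point is sent to $1$ by an iterate
of $f_{2}$, and $\mathcal{F}^{k}(\{1\})=\{1,1/2,\dots,1/(k+1)\}$. Hence
$\mathcal{F}^{k}(B)\rightarrow\mathbb{X}$ for every nonempty $B$, and
$A=\mathbb{X}$ meets the conditions of Definition~\ref{attractdef}. Now start
at $x_{0}=1$ and choose the maps independently, $f_{1}$ with probability $2/3$
and $f_{2}$ with probability $1/3$. The integer $1/x_{k}$ exceeds the number
of uses of $f_{1}$ minus the number of uses of $f_{2}$ up to time $k$. By the
strong law of large numbers, $x_{k}\rightarrow0$ almost surely. Thus
$L=\{0\}$, which is not mapped into itself by $f_{2}$, and the tails converge
to $\{0\}$ rather than to $A$.

\end{document}
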